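\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{Lemma}[teo]{Lemma}
\newtheorem{Proposition}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[teo]{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Maximal growth for a nonlocal competitive system]{An elementary proof of the maximal growth rate for a nonlocal elliptic system with strong competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the system
\[
-(-\Delta)^su=uv^2,\quad-(-\Delta)^sv=vu^2,\quad u,v>0 \ \text{ in } \R^N,
\]
with $s\in(0,1)$, Terracini and Vita showed that the maximal growth rate of entire solutions is $2s$. We prove their bound in about a page, from Green's formula with three explicit test functions and the classical interior Harnack inequality. We also give a short construction of solutions whose growth rates increase to $2s$, and of solutions depending on all the variables. The proofs need no blow-down analysis, no symmetrization, and no estimate uniform in the competition parameter.
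\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the growth at infinity of the entire solutions to
\[
-(-\Delta)^su=uv^2,\quad-(-\Delta)^sv=vu^2,\quad u,v>0 \ \text{ in } \R^N,
\]
a system which describes two strongly competing densities near their interface. For $s=1$ there are solutions of linear growth \cite{BLWZ}, of arbitrarily high polynomial growth \cite{BTWW} and of exponential growth \cite{SZ1}. The case $s\in(0,1)$, which appears in the regularity theory of \cite{TVZ}, is much more rigid.

Let $a:=1-2s$, $L_aw:=-\mathrm{div}(y^a\nabla w)$ and $\partial_y^aw:=-\lim_{y\to0^+}y^a\partial_yw$. As in \cite{TV,WW}, we work with the Caffarelli--Silvestre extension \cite{CS} of the system,\footnote{Points of $\R^{N+1}_+$ are written $z=(x,y)$, with $x\in\R^N$ and $y>0$. For $z_0=(x_0,0)$, the half ball $B_r^+(z_0)$ has curved boundary $\partial^+B_r^+(z_0)$ and flat boundary $\partial^0B_r^+(z_0)$; the default center is the origin. We set $S^N_+=\partial^+B_1^+$ and $S^{N-1}=\partial S^N_+$. The space $H^{1;a}$ is defined by the squared norm $\int y^a(w^2+|\nabla w|^2)$. Equations are meant in the weak sense, for functions which belong to $H^{1;a}$ on each half ball.}
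\begin{equation}\label{sys}
\begin{cases}
L_au=L_av=0 &\text{in } \R^{N+1}_+,\\
u,v>0 &\text{in } \overline{\R^{N+1}_+},\\
-\partial^a_yu=uv^2, \ \ -\partial^a_yv=vu^2 &\text{on } \partial\R^{N+1}_+.
\end{cases}
\end{equation}

\begin{Definition}
For $U=(u,v)$ put $H(r)=H(r;U):=r^{-N-a}\int_{\partial^+B_r^+}y^a|U|^2$. The pair $U$ has \emph{growth rate} $d$ if, as $r\to+\infty$, the quotient $H(r)/r^{2d'}$ tends to $+\infty$ for every $d'<d$ and to $0$ for every $d'>d$.
\end{Definition}

Our purpose is to give simple proofs of the following two theorems of Terracini and Vita \cite[Theorems 1.1 and 1.2]{TV}. The first one is stated there for $N\ge2$.

\begin{teo}\label{T1}
Let $s\in(0,1)$ and $N\geq 1$. Every solution $(u,v)$ of \eqref{sys} satisfies
\[
u(x,y)+v(x,y)\leq c\left(1+|x|^2+y^2\right)^{s},\qquad\text{with }\ c=C(N,s)\int_{B_1^+}y\,(u+v).
\]
\end{teo}

The exponent is attained by $u=v=1+y^{2s}/(2s)$. However, this pair has constant traces, which do not solve the nonlocal system. The meaningful form of optimality is therefore the next one.

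\begin{teo}\label{T2}
Let $s\in(0,1)$ and $N=2$. Problem \eqref{sys} has a sequence of solutions $(u_k,v_k)$ whose growth rates $d(k)$ belong to $[s,2s)$ and increase to $2s$.
\end{teo}

The proof of Theorem \ref{T1} in \cite{TV} has two stages. It starts from a polynomial bound with unspecified exponent, which Wang and Wei \cite[Theorem 2.3]{WW} obtained for each component separately, from a Yau-type gradient estimate and Poisson kernel estimates. The exponent is then lowered to $2s$ by a blow-down. This second stage rests on the Almgren monotonicity formula, on a Liouville theorem and the uniform H\"older bounds of \cite{TVZ}, and on an eigenvalue problem for the segregated limit.

We keep from \cite{WW} the idea of treating one component at a time, using only the sign of its conormal derivative. We then replace both stages by a single computation: the equation is tested with
\[
y^b\,(r^2-|z-z_0|^2)^+,\qquad b=0,\ 2s,\ 2.
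\]
The choice $b=0$ gives the usual mean value inequality. The choice $b=2s$ gives a weighted version of the classical monotonicity of half-spherical means of positive harmonic functions (for these means, see \cite{Ar,Ku}). The choice $b=2$ bounds the first mean by the second, and this closes the argument. The whole proof is in Section 2.

Theorem \ref{T2} is proved in Section 3. The scheme, which consists in minimizing among symmetric pairs on half balls and rescaling, is that of \cite{BTWW,SZ2,TV}. The simplification is that the growth rate is read from two ordinary differential inequalities, for which neither the shape nor the regularity of the optimal spherical profile matters. In Section 4 we recover in a few lines the existence of genuinely $N$-dimensional solutions, also due to \cite{TV}.

\section{The upper bound on the growth}

In this section $C$ denotes constants depending only on $N$ and $s$. We consider a single function $w\in H^{1;a}(B_\rho^+)$ such that
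\begin{equation}\label{lin}
w\ge0,\qquad L_aw=0\ \text{ in }B_\rho^+,\qquad -\partial_y^aw=f\ge0\ \text{ on }\partial^0B_\rho^+,
\end{equation}
with $f$ integrable. Explicitly,
\begin{equation}\label{weak}
\int_{B_\rho^+}y^a\nabla w\cdot\nabla\varphi+\int_{\partial^0B_\rho^+}f\varphi=0
\end{equation}
for all bounded $\varphi\in H^{1;a}(B_\rho^+)$ vanishing on $\partial^+B_\rho^+$. Such a $w$ is smooth where $y>0$.

\subsection{Three instances of Green's formula}
For $z_0=(x_0,0)$ and $0<r\le\rho-|x_0|$, set
\[
\psi:=r^2-|z-z_0|^2,\qquad I_b(r):=\int_{B_r^+(z_0)}y^{a+b}w,\qquad n_b:=N+1+a+2b.
\]
The function $I_b$ is absolutely continuous, and $I_b'(r)=\int_{\partial^+B_r^+(z_0)}y^{a+b}w\ge0$.

\begin{Lemma}\label{green}
If $w$ satisfies \eqref{lin}, then for almost every $r$
\begin{align}
rI_0'-n_0I_0&=\frac12\int_{\partial^0B_r^+(z_0)}f\psi\ \ge0,\label{G0}\\
rI_{2s}'-n_{2s}I_{2s}&=-s\int_{\partial^0B_r^+(z_0)}w\psi\ \le0,\label{G1}\\
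rI_2'-n_2I_2&=-2(1-s)\int_{B_r^+(z_0)}y^aw\psi.\label{G2}
\end{align}
\end{Lemma}

\begin{proof}
Let $b\in\{0,2s,2\}$. The function $\varphi=y^b\psi^+$ is admissible in \eqref{weak}. In $B_r^+(z_0)$ it satisfies
\[
L_a\varphi=2n_b\,y^{a+b}-b(b-2s)\,y^{a+b-2}\psi,
\]
and its normal derivative on $\partial^+B_r^+(z_0)$ is $-2ry^b$. As $y\to0^+$,
\[
y^a\partial_y\varphi=b\,y^{b-2s}\psi-2y^{1+a+b}\longrightarrow\gamma_b\,\psi\quad\text{uniformly},
\]
where $\gamma_{2s}=2s$ and $\gamma_0=\gamma_2=0$. Integrate by parts in $B_r^+(z_0)\cap\{y>\varepsilon\}$ and let $\varepsilon\to0$. Since $H^{1;a}\subset W^{1,1}$ on bounded sets, $w(\cdot,\varepsilon)$ converges in $L^1$ to the trace of $w$, and we obtain
\begin{align*}
\int_{B_r^+(z_0)} y^a\nabla w\cdot\nabla\varphi={}&2n_bI_b-2rI_b'\\
&-b(b-2s)\int_{B_r^+(z_0)}y^{a+b-2}w\psi-\gamma_b\int_{\partial^0B_r^+(z_0)}w\psi,
\end{align*}
the third term being present only for $b=2$. By \eqref{weak}, the left-hand side equals $-\int_{\partial^0B_r^+(z_0)}f\psi$ if $b=0$, and it vanishes if $b>0$.
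\end{proof}

\subsection{A local estimate and the maximal growth rate}

\begin{Proposition}\label{local}
If $R\ge1$ and $w$ satisfies \eqref{lin} with $\rho=4R$, then
\[
\sup_{B_R^+}w\le CR^{2s}\int_{B_1^+}y\,w.
\]
\end{Proposition}

\begin{proof}
Let $(x_0,y_0)\in B_R^+$. In the ball of center $(x_0,y_0)$ and radius $y_0/2$, the coefficient $(y/y_0)^a$ lies between $1/2$ and $2$. The classical Harnack inequality \cite[Theorem 8.20]{GT} therefore gives $w(x_0,y_0)\le Cw$ in the concentric ball of radius $y_0/8$. We integrate this against $y^a$, and then use that $r^{-n_0}I_0(r)$ is nondecreasing, by \eqref{G0}:
\begin{equation}\label{point}
\begin{aligned}
w(x_0,y_0)&\le\frac{C}{(2y_0)^{n_0}}\int_{B^+_{2y_0}(x_0,0)}y^aw\\
&\le\frac{C}{(2R)^{n_0}}\int_{B^+_{2R}(x_0,0)}y^aw\le\frac{C}{R^{N+2-2s}}\int_{B^+_{3R}}y^aw.
\end{aligned}
\end{equation}
Now take $z_0=0$ and $1\le r\le4R$. We use in turn \eqref{G2} with $I_2'\ge0$, the inequality $y\le r$, and the fact that $r^{-n_{2s}}I_{2s}(r)$ is nonincreasing, by \eqref{G1}. As $n_{2s}=N+2+2s$, this gives
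\[
2(1-s)\int_{B_r^+}y^aw\,(r^2-|z|^2)\le n_2I_2(r)\le n_2\,r^{2-2s}I_{2s}(r)\le n_2\,r^{N+4}I_{2s}(1)
\]
for almost every $r$, hence for every $r$ by continuity. For $r=4R$ we have $r^2-|z|^2\ge7R^2$ in $B^+_{3R}$. Since $a+2s=1$, it follows that
\[
\int_{B^+_{3R}}y^aw\le CR^{N+2}\int_{B_1^+}y\,w.
\]
Inserting this in \eqref{point} concludes the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{T1}}
The function $w=u+v$ satisfies \eqref{lin} for every $\rho$, with $f=uv^2+vu^2$. Given $z=(x,y)$, apply Proposition \ref{local} with $R=(1+|z|^2)^{1/2}$.\qed

\medskip
The same proof covers any number of components with $-\partial_y^au_i=u_i\sum_{j\ne i}u_j^2$.

\section{Solutions with almost maximal growth}

From now on $N\ge2$ and $m:=N-2s>0$, so that $N+a=m+1$. We shall use two standard linear facts.
\begin{itemize}
\item On a half ball or on $S^N_+$, the embedding of $H^{1;a}$ in $L^2(y^a)$ is compact, and so is the trace operator with values in $L^2(\{y=0\})$.
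\item A nonnegative weak solution of $L_aw=0$ in $\R^{N+1}_+$, $-\partial_y^aw=q(x)w$ on $\partial\R^{N+1}_+$, with $q\in L^\infty_{loc}$, is continuous and satisfies a Harnack inequality up to the boundary \cite[Section 2.2]{JLX}. In particular, it is either identically zero or positive in $\overline{\R^{N+1}_+}$.
\end{itemize}

Let $\Sigma\subset\mathcal O(N)$ be a nonempty set which generates a finite group, acting on the variable $x$. We call $U=(u,v)$ \emph{$\Sigma$-equivariant} if $u\circ\sigma=v$ and $v\circ\sigma=u$ for all $\sigma\in\Sigma$. We also write
\[
D(r):=\int_{B_r^+}y^a|\nabla U|^2,\qquad Q(r):=\int_{\partial^0B_r^+}u^2v^2.
\]
The functions $D$, $Q$ and $H$ are locally absolutely continuous for $r>0$, and relations involving their derivatives are meant almost everywhere. If $U$ is a nonnegative solution of the equations in \eqref{sys} on a half ball, testing with radial cutoffs of $U$ (truncated first, if $U$ is unbounded) gives
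\begin{equation}\label{Hp}
\frac12\,r^{m+1}H'=\int_{\partial^+B_r^+}y^a\,U\cdot\partial_rU=D+2Q.
\end{equation}
In particular, $H$ is nondecreasing.

\subsection{An eigenvalue problem on the hemisphere}
Let $X_\Sigma$ be the set of $\Sigma$-equivariant pairs $g=(g_1,g_2)\in H^{1;a}(S^N_+;\R^2)$ with $\int_{S^N_+}y^a|g|^2=1$. Define
\begin{align*}
\lambda_\Sigma&:=\inf\Big\{\int_{S^N_+}y^a|\nabla_{S^N}g|^2\ :\ g\in X_\Sigma,\ \ g_1g_2=0\text{ on }S^{N-1}\Big\},\\
\Lambda_\Sigma(t)&:=\inf\Big\{\int_{S^N_+}y^a|\nabla_{S^N}g|^2+t\int_{S^{N-1}}g_1^2g_2^2\ :\ g\in X_\Sigma\Big\}\qquad(t\ge0),
\end{align*}
and let $d_\Sigma\ge0$ be given by $d_\Sigma(d_\Sigma+m)=\lambda_\Sigma$. Thus $d_\Sigma=2s$ corresponds to $\lambda_\Sigma=2sN$. A multiple of $(y^{2s},y^{2s})$ is admissible, so $\lambda_\Sigma$ is finite.

The function $y^{2s}$ is $L_a$-harmonic and homogeneous of degree $2s$, with $-\partial^a_yy^{2s}=2s$. Hence, for every $\zeta\in H^{1;a}(S^N_+)$,
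\begin{equation}\label{y2s}
\int_{S^N_+}y^a\big(\nabla_{S^N}y^{2s}\cdot\nabla_{S^N}\zeta-2sN\,y^{2s}\zeta\big)=-2s\int_{S^{N-1}}\zeta.
\end{equation}
Taking for $\zeta$ a nonnegative first Dirichlet eigenfunction, we see that the first Dirichlet eigenvalue is $2sN$. That is,
\begin{equation}\label{poinc}
\int_{S^N_+}y^a|\nabla_{S^N}\zeta|^2\ge2sN\int_{S^N_+}y^a\zeta^2\qquad\text{whenever }\zeta=0\text{ on }S^{N-1}.
\end{equation}

\begin{Lemma}\label{sphere}
\begin{enumerate}
\item[(i)] The infimum $\lambda_\Sigma$ is positive and is attained by a nonnegative pair. Moreover $\Lambda_\Sigma(t)\to\lambda_\Sigma$ as $t\to+\infty$.
\item[(ii)] If a homogeneous polynomial $p(x)\not\equiv0$ satisfies $p\circ\sigma=-p$ for all $\sigma\in\Sigma$, then $d_\Sigma<2s$.
\item[(iii)] Let $N=2$, and let $\Sigma_k$ consist of the reflections across the lines through $0$ of angles $j\pi/k$, $j=1,\dots,k$. Then $d_{\Sigma_k}<2s$, and $d_{\Sigma_k}\to2s$ as $k\to+\infty$.
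\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The function $\Lambda_\Sigma$ is nondecreasing and at most $\lambda_\Sigma$. Hence almost minimizers for $\Lambda_\Sigma(t)$ converge weakly, along a sequence $t\to+\infty$, to some $g\in X_\Sigma$. By Fatou's lemma, $g_1g_2=0$ on $S^{N-1}$. Therefore
\[
\lambda_\Sigma\le\int_{S^N_+}y^a|\nabla_{S^N}g|^2\le\lim_{t\to+\infty}\Lambda_\Sigma(t)\le\lambda_\Sigma,
\]
and $(|g_1|,|g_2|)$ is a minimizer. If $\lambda_\Sigma$ were zero, $g_1$ and $g_2$ would be equal constants with zero product, against the normalization.

(ii) The pair $g=(y^{2s}+\varepsilon p^+,\,y^{2s}+\varepsilon p^-)$ is equivariant, and $g_1g_2=0$ on $S^{N-1}$. By \eqref{y2s},
\[
\int_{S^N_+}y^a\big(|\nabla_{S^N}g|^2-2sN|g|^2\big)=-4s\varepsilon\int_{S^{N-1}}|p|+O(\varepsilon^2),
\]
which is negative for small $\varepsilon>0$. Thus $\lambda_\Sigma<2sN$.

(iii) The strict inequality is (ii) with $p=\mathrm{Im}(x_1+ix_2)^k$. In particular, minimizers $g^k$ for $\lambda_{\Sigma_k}$ are bounded in $H^{1;a}$. Let $g$ be their weak limit along a subsequence realizing $\liminf\lambda_{\Sigma_k}$. Then $\int_{S^2_+}y^a|g|^2=1$, the traces converge in $L^2(S^1)$, and $g_1g_2=0$ on $S^1$. Every reflection $\sigma\in\mathcal O(2)$ is a limit of elements $\sigma_k\in\Sigma_k$, so $g_2=g_1\circ\sigma$ on $S^1$ for all reflections $\sigma$. The two traces are therefore equal to one and the same constant, which must be $0$. Now \eqref{poinc} gives $\liminf\lambda_{\Sigma_k}\ge2sN$.
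\end{proof}

\subsection{Minimal growth of equivariant solutions}
For $s=1$, penalized spherical problems such as $\Lambda_\Sigma(t)$ are used in \cite{BTWW,SZ2} to bound the growth from below. Here we insert $\Lambda_\Sigma$ in a differential inequality of Carleman's type.

\begin{Lemma}\label{lower}
If $U$ is a $\Sigma$-equivariant solution of \eqref{sys}, then $H(r)/r^{2d'}\to+\infty$ for every $d'<d_\Sigma$.
\end{Lemma}

\begin{proof}
Let $F:=D+2Q$ and $\nu:=F/(r^mH)\ge0$. By \eqref{Hp}, $\nu=rH'/(2H)$. We have
\[
F'=\int_{\partial^+B_r^+}y^a|\partial_rU|^2+\Big(\int_{\partial^+B_r^+}y^a|\nabla_TU|^2+2\int_{rS^{N-1}}u^2v^2\Big),
\]
where $\nabla_T$ is the tangential gradient. By \eqref{Hp} and the Cauchy--Schwarz inequality, the first term is at least $r^{m-1}H\nu^2$. Since $U(r\,\cdot)/\sqrt{H(r)}\in X_\Sigma$ for almost every $r$, the bracket is at least $r^{m-1}H\,\Lambda_\Sigma(2r^{2s}H)$. Hence
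\[
r\nu'=\frac{F'}{r^{m-1}H}-m\nu-2\nu^2\ge\Lambda_\Sigma(2r^{2s}H)-\nu(\nu+m).
\]
Fix $\delta$ with $\max\{d',0\}<\delta<d_\Sigma$. As $H$ is positive and nondecreasing, Lemma \ref{sphere}(i) gives $\Lambda_\Sigma(2r^{2s}H)\to\lambda_\Sigma>\delta(\delta+m)$. So there are $r_0,\varepsilon>0$ such that $\nu'\ge\varepsilon/r$ almost everywhere on $\{r>r_0:\nu(r)\le\delta\}$. Consequently $\nu\ge\delta$ at some radius beyond $r_0$, and at all larger radii. Integrating, $H(r)\ge cr^{2\delta}$ for large $r$, with $c>0$.
\end{proof}

\subsection{Minimizers on half balls}
The opposite bound comes from comparing a minimizer with the homogeneous extension of its boundary values, an argument due to Weiss \cite{We}. The remainder in the resulting monotonicity formula absorbs the interaction term, as it does for Almgren's formula in \cite[Section 5]{BTWW} and \cite[Section 3]{WW}.

\begin{Lemma}\label{ball}
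Let $d=d_\Sigma$. There is a constant $K$ such that, for every $R>1$, the equations in \eqref{sys} have a nonnegative $\Sigma$-equivariant solution $U_R$ on $B_R^+$ with $H(R)=R^{2d}$ and
\begin{equation}\label{doub}
\frac{H(r_2)}{r_2^{2d}}\le K\,\frac{H(r_1)}{r_1^{2d}}\qquad\text{for }0<r_1\le r_2\le R.
\end{equation}
\end{Lemma}

\begin{proof}
Let $g$ be a nonnegative minimizer for $\lambda_\Sigma$, and let $G(z):=|z|^dg(z/|z|)$. By the direct method, $D(R)+Q(R)$ has a minimizer $U=U_R$ among the equivariant pairs equal to $G$ on $\partial^+B_R^+$. Taking absolute values, we may assume that its components are nonnegative. Clearly $H(R)=R^{2d}$.

The traces of $u$, $v$ and their product are in $L^2$, so the energy is differentiable at $U$ in every bounded direction $\Phi\in H^{1;a}$ vanishing on $\partial^+B_R^+$. The maps $(\varphi_1,\varphi_2)\mapsto(\varphi_2\circ\sigma,\varphi_1\circ\sigma)$, $\sigma\in\Sigma$, generate a finite group which fixes $U$ and preserves the energy. Thus the first variation does not change when $\Phi$ is replaced by its average over this group. The average is equivariant, so the first variation vanishes and $U$ solves the equations.

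To prove \eqref{doub}, put
\[
\kappa:=m+2d,\qquad\theta:=\frac{\kappa}{N+4d}\in(0,1),\qquad h:=\frac{H}{r^{2d}},\qquad W:=\frac{D+\theta Q}{r^\kappa}-d\,h,
\]
and note that
\begin{equation}\label{hp}
r^{\kappa+1}h'=2\int_{\partial^+B_r^+}y^a\Big(U\cdot\partial_rU-\frac dr|U|^2\Big).
\end{equation}
For almost every $r<R$, replacing $U$ in $B_r^+$ by $(|z|/r)^d\,U(rz/|z|)$ yields an equivariant competitor. Computing its energy in polar coordinates, we get
\[
D+Q\le\frac r\kappa\int_{\partial^+B_r^+}y^a\Big(|\nabla U|^2-|\partial_rU|^2+\frac{d^2}{r^2}|U|^2\Big)+\frac{r}{N+4d}\,Q'.
\]
Since $|\partial_rU|^2\ge\frac{2d}rU\cdot\partial_rU-\frac{d^2}{r^2}|U|^2$, this and \eqref{hp} give
\[
\kappa(D+Q)\le r(D'+\theta Q')-d\,r^{\kappa+1}h',
\]
that is,
\begin{equation}\label{Wp}
r^{\kappa+1}W'\ge\kappa(1-\theta)\,Q\ge0.
\end{equation}
The energy of $G$ in $B_R^+$ is $R^\kappa(d^2+\lambda_\Sigma)/\kappa=dR^\kappa$, and $h(R)=1$. Hence $W(R)\le0$ by minimality, and \eqref{Wp} shows that $-dh\le W\le0$ on $(0,R]$. Finally, by \eqref{hp}, \eqref{Hp} and \eqref{Wp},
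\[
r^{\kappa+1}h'=2r^\kappa W+(4-2\theta)Q\le4Q\le c_0\,r^{\kappa+1}W',\qquad c_0:=\frac4{\kappa(1-\theta)}.
\]
Therefore $h(r_2)-h(r_1)\le-c_0W(r_1)\le c_0d\,h(r_1)$, which is \eqref{doub} with $K=1+c_0d$.
\end{proof}

\subsection{Passage to the half space}

\begin{Proposition}\label{exist}
Problem \eqref{sys} has a $\Sigma$-equivariant solution with growth rate $d_\Sigma$.
\end{Proposition}

\begin{proof}
Let $d$, $K$ and $U_R$ be as in Lemma \ref{ball}. The continuous function $r^{2s}H(r;U_R)$ tends to $0$ as $r\to0$, since $H$ is nondecreasing, and it exceeds $1$ at $r=R$. So it equals $1$ at some $\rho=\rho_R\in(0,R)$. By \eqref{doub} with $r_1=\rho$ and $r_2=R$, we have $\rho^{2s+2d}\le K$. Hence $R/\rho\to+\infty$ as $R\to+\infty$.

The pair $V_R(z):=\rho^sU_R(\rho z)$ solves the same equations on $B^+_{R/\rho}$, with $H(r;V_R)\le1$ for $r\le1$ and
\begin{equation}\label{two}
1\le H(r;V_R)\le Kr^{2d}\qquad\text{for }1\le r\le R/\rho.
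\end{equation}
In particular $\int_{B_1^+}y|V_R|$ is bounded. By Proposition \ref{local}, the $V_R$ are uniformly bounded on every fixed half ball as $R\to+\infty$. They are also bounded there in $H^{1;a}$, as one sees by integrating \eqref{Hp} over $(r,2r)$.

Along a subsequence, $V_R$ thus converges on every half ball, weakly in $H^{1;a}$ and strongly in $L^2(y^a)$, with traces converging boundedly and almost everywhere. The limit $V$ is a nonnegative, locally bounded, equivariant solution of the equations in \eqref{sys}, and it satisfies \eqref{two} for all $r\ge1$. Hence $V\not\equiv0$, and by equivariance neither component vanishes identically. Each component solves a linear problem with locally bounded $q$, so both are positive in $\overline{\R^{N+1}_+}$. By \eqref{two} and Lemma \ref{lower}, the growth rate of $V$ is $d$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T2}}
By Lemma \ref{sphere}(iii), the sequence $d_{\Sigma_k}$ has a subsequence which lies in $[s,2s)$ and increases to $2s$. Proposition \ref{exist} provides solutions with these growth rates.\qed

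\section{Solutions depending on all the variables}

\begin{Proposition}
For every $N\ge2$, problem \eqref{sys} has a solution with growth rate less than $2s$ which is not constant along any direction of $\R^N$.
\end{Proposition}

\begin{proof}
As in \cite[Section 4]{TV}, let $\Sigma$ consist of the reflections $\sigma_i$ across the hyperplanes $\{x_i=0\}$. Let $U=(u,v)$ be given by Proposition \ref{exist}. Its growth rate is less than $2s$, by Lemma \ref{sphere}(ii) with $p=x_1\cdots x_N$.

Suppose that $U$ is constant along $\xi\in\R^N$, with $\xi_i\ne0$. By equivariance it is constant along $\sigma_i\xi$, hence along $\xi-\sigma_i\xi$. So it does not depend on $x_i$, and $v=u\circ\sigma_i=u$. This means that $U$ is $\{\mathrm{Id}\}$-equivariant. The pairs admissible for $\lambda_{\{\mathrm{Id}\}}$ have zero trace, so $d_{\{\mathrm{Id}\}}\ge2s$ by \eqref{poinc}. Lemma \ref{lower} then forces the growth rate of $U$ to be at least $2s$, a contradiction.
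\end{proof}

\end{document}
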